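\documentclass[11pt]{article}

\usepackage[left=3cm, right=3cm, bottom=2.4cm, top=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{cmll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\ergo}{\Rightarrow}
\newcommand{\pa}{\parr}
\newcommand{\lo}{\multimap}
\newcommand{\p}{\mid}
\newcommand{\red}{\mapsto}
\newcommand{\link}{\rightsquigarrow}
\newcommand{\send}[1]{\overline{#1}.\,}
\newcommand{\distp}[2]{\overline{#1}\,\overline{#2}\,}
\newcommand{\close}{\mathsf{close}}
\newcommand{\lamp}{\lambda_{\pa}}
\newcommand{\NLL}{\mathrm{NMLL}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}

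\title{Two Trees on One Term: A Short Proof of the Metatheory of $\lamp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The calculus $\lamp$ of Aschieri and Genco is a concurrent $\lambda$-calculus typed by classical multiplicative linear logic. We give a short, self-contained proof of subject reduction, progress, strong normalization and confluence for $\lamp$, and of the subformula property. The proof regards a typing derivation as a second tree on the nodes of the term. Subject reduction becomes a graft on that tree, and confluence follows from a one-step diamond that needs no case analysis on the positions of the two communications. We also show by examples that three details of the original formulation have to be adjusted.
\end{abstract}

\section{Introduction}

\subsection*{Linear Proofs as Concurrent Programs}

The program of reading proofs of linear logic~\cite{Gir87} as communicating processes was set out by Abramsky~\cite{Abr94}. Caires and Pfenning~\cite{CP10} and Wadler~\cite{Wad12} carried it out for session types. Aschieri and Genco~\cite{AG} gave it a functional form. Their calculus $\lamp$ is a linear $\lambda$-calculus with parallel composition, in which the variable of an abstraction may occur outside the body, in another process. Applying such an abstraction sends the argument to that process.

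Their main result is that typed terms enjoy subject reduction, progress, strong normalization and confluence. They also show that normal derivations have the subformula property.

\subsection*{The Existing Proof}

The difficulty is that a reduction step is not local. In the term, it moves a message between distant places. In the derivation, it cancels an introduction and an elimination which need not be adjacent.

The proof in~\cite{AG} deals with this through seven inductions on derivations. Subject reduction needs a substitution lemma and permutations of inferences. Progress needs an analysis of simple contexts. The subformula property needs two results on the shape of terms and a strengthened induction hypothesis about stacks. Confluence is checked by computing with substitutions, in cases that depend on how two communications are nested and on which message contains which channel. This computation is written out for only one of the two kinds of communication.

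\subsection*{A Shorter Proof}

We prove all five properties (Theorems~\ref{thm:sr}, \ref{thm:progress}, \ref{thm:sub}, \ref{thm:sn} and~\ref{thm:conf}) without any of this machinery, and we assume no result from the literature. Induction on derivations is confined to Lemma~\ref{lem:schedule}, where all rules are treated at once. Both kinds of communication are covered in full.

The typing system is unchanged. One reduction rule and two statements of~\cite{AG} cannot be taken literally. Section~\ref{sec:adjust} gives counterexamples and explains the readings that we prove.

\subsection*{The Insight}

Every typing rule builds exactly one node of the term. A derivation is therefore a second tree on the same nodes, and it is subject to a single structural condition: whatever a node uses must lie in the appropriate branch above it.

A term of $\lamp$ does not respect the scope of its variables, but this second tree does. If $e$ applies the abstraction $i=\send{x}u$, then $i$ lies in the left branch above $e$, and the leaf $x$ lies above $i$. So we can perform an ordinary $\beta$-step on the second tree: delete $e$ and $i$, and graft the right branch onto the leaf $x$. No branch loses anything it still needs, and this gives subject reduction.

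In the term, the same step deletes three nodes and redirects the pointers to them. Different steps delete different nodes, and redirections commute. This gives confluence.

\section{The Calculus and its Typing System}

This section recalls the definitions of~\cite{AG} and fixes the reduction relation.

\subsection{Terms and Types}

\begin{definition}[Terms and Sequents]
The \textbf{terms} of $\lamp$ are
\[
u,v \;::=\; x \quad\big|\quad \circ \quad\big|\quad \close(u) \quad\big|\quad \send{x}u \quad\big|\quad (u\p v) \quad\big|\quad u\,v \quad\big|\quad \distp{x}{y}u .
\]
We call $\send{x}u$ and $u\p v$ \textbf{values}. When $x$ occurs in $u$, the term $\send{x}u$ is also written $\lambda x\,u$. \textbf{Types} are generated from atoms and $\bot$ by $\lo$ and $\pa$.

A \textbf{sequent} $\Gamma\ergo\Delta$ consists of declarations $x:A$ of distinct variables on the left and terms on the right, each with or without a type. The terms on the right are the \textbf{components} of $\Delta$. Order is immaterial for the application of rules.
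\end{definition}

The typing system $\NLL$ is in Table~\ref{tab:rules}. In~\cite{AG} the rule $\lo\I$ is split in two, according to whether $x$ occurs in $u$ or in $\Delta$. One of the two always holds, by the linearity part of Lemma~\ref{lem:schedule}, so the derivations are the same.

\begin{table}[ht]
\hrule
\[
x:A\ergo x:A
\qquad\quad
\dfrac{\Gamma\ergo\Delta}{\Gamma\ergo \circ:\bot,\Delta}\;\bot\I
\qquad\quad
\dfrac{\Gamma\ergo u:\bot,\Delta}{\Gamma\ergo \close(u),\Delta}\;\bot\E
\]
\[
\dfrac{\Gamma,x:A\ergo u:B,\Delta}{\Gamma\ergo \send{x}u:A\lo B,\Delta}\;{\lo}\I
\qquad\quad
\dfrac{\Gamma\ergo u:A\lo B,\Delta\qquad \Sigma\ergo v:A,\Theta}{\Gamma,\Sigma\ergo u\,v:B,\Delta,\Theta}\;{\lo}\E
\]
\[
\dfrac{\Gamma\ergo u:A,\,v:B,\Delta}{\Gamma\ergo u\p v:A\pa B,\Delta}\;{\pa}\I
\]
\[
\dfrac{\Gamma\ergo u:A\pa B,\Delta\qquad \Sigma_1,x:A\ergo\Theta_1\qquad \Sigma_2,y:B\ergo\Theta_2}
{\Gamma,\Sigma_1,\Sigma_2\ergo \distp{x}{y}u:\bot,\Delta,\Theta_1,\Theta_2}\;{\pa}\E
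\]
\hrule
\caption{The system $\NLL$. No variable, plain or overlined, may appear in two premises of an inference.}
\label{tab:rules}
\end{table}

\subsection{The Reduction Rules}

Two disjoint subterms of a term are \textbf{in parallel} if the smallest subterm containing both has the form $s\p t$. Below, $\calc$ is a term with one, two or three holes, in any order. No variable is ever renamed.

\begin{definition}[Reduction]
The relation $\red$ is given by
\begin{align*}
(\beta)&& \calc[(\send{x}u)\,v] &\;\red\; \calc[u[v/x]] &&\text{if $x$ occurs in $u$,}\\
(\mathrm{com})&& \calc[(\send{x}u)\,v][x] &\;\red\; \calc[u][v],\\
(\mathrm{par})&& \calc[\distp{x}{y}(u\p v)][x][y] &\;\red\; \calc[\circ][u][v].
\end{align*}
In (com) and (par), the first displayed subterm must be in parallel with each displayed variable. A subterm of the form $(\send{x}u)\,v$ or $\distp{x}{y}(u\p v)$ is an \textbf{activator}, and the step \textbf{fires} the displayed activator. A term is \textbf{normal} if no step applies to it.
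\end{definition}

If $\Delta$ has components $t_1,\dots,t_m$, we run it as the term $t_1\p\dots\p t_m$. The outer parallel operators belong to no activator, so a step yields a term $t_1'\p\dots\p t_m'$ with the same outer operators. We then write $\Delta\red\Delta'$, where $\Delta'$ has $t_j'$ in place of $t_j$ and the same types.

\subsection{Three Adjustments}\label{sec:adjust}

The following remarks concern the July 2019 arXiv version of~\cite{AG}. Throughout, $A$ and $B$ are distinct atoms.

\paragraph{Binary communication.}
The rules $(\beta)$ and (com) are those of~\cite{AG}, closed under contexts. In place of (par), the table of reductions there has only the patterns
\[
\calc[r]\p\cald[x][y]
\qquad\text{and}\qquad
\cald[x]\p\calc[r]\p\cale[y],
\qquad\text{where } r=\distp{x}{y}(u\p v),
\]
and their mirror images. These miss a configuration. Take $r=\distp{x}{y}(a\p\circ)$ and
\[
t\;=\;(\send{z}\circ)\,r\;\p\;\big(f\,(z\p x)\p y\big).
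\]
The sequents $\ergo\send{z}\circ:\bot\lo\bot,\ z:\bot$ and $a:A\ergo r:\bot,\ x:A,\ y:\bot$ are derivable. Applying $\lo\E$, then $\pa\I$, then $\lo\E$ with an axiom for $f$, and then $\pa\I$ twice, we obtain
\[
a:A,\ f:(\bot\pa A)\lo B\;\ergo\; t:\bot\pa(B\pa\bot).
\]
Firing $r$ first leads to the normal form $\circ\p(f\,(\circ\p a)\p\circ)$. Communicating along $z$ first gives $\circ\p(f\,(r\p x)\p y)$. No printed pattern matches this term, because $r$ and $x$ are inside an application and $y$ is outside it. Progress and confluence thus fail for the printed patterns. So does the subformula property, because of the subterm $a\p\circ:A\pa\bot$.

The proofs of subject reduction and strong normalization in~\cite{AG} write the binary step as a substitution for $x$ and $y$ in the whole term. On typed terms this is exactly (par), by Theorem~\ref{thm:progress}. Every printed step is a step in our sense, so our subject reduction and strong normalization theorems also cover the printed rules, as does progress for $(\send{x}u)\,v$.

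\paragraph{Progress.}
In~\cite{AG}, progress is asserted for $\distp{x}{y}u$ with arbitrary $u$. However, the sequent $z:A\pa B\ergo\distp{x}{y}z:\bot,\ x:A,\ y:B$ is derivable and normal. We prove that the two receivers are always available, and that the step can be taken whenever $u$ is a parallel composition.

\paragraph{Length of reductions.}
Let $\cs$ count the output operators $\send{x}$ and $\distp{x}{y}$. In~\cite{AG}, reductions of $t$ are said to have length exactly $\cs(t)$. However, $\lambda f\,\lambda x\,(f\,x)$ is normal and has two such operators. The exact length of a reduction from $t$ to $t'$ is $\cs(t)-\cs(t')$.

\section{Derivations as Trees on Nodes}

We now describe derivations and reduction steps in terms of the same objects, the occurrences of subterms.

\subsection{Schedules}

A \textbf{node} of a sequent $\Gamma\ergo\Delta$ is an occurrence of a subterm in $\Delta$. It has a \textbf{symbol}, its outermost constructor, and a list of \textbf{arguments}, its immediate subterms. Overlined variables are part of the symbol and are not nodes. The node $\send{x}u$ \textbf{binds} $x$, and $\distp{x}{y}u$ binds $x$ and $y$, wherever these variables occur. A node \textbf{uses} its arguments and the variables it binds.

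A sequent is \textbf{linear} if each variable appearing in it occurs exactly once as a node, and has either one declaration in $\Gamma$ or one overlined occurrence in $\Delta$, but not both. In a linear sequent we identify a variable with its node.

Trees grow upwards, like derivations. The \textbf{branches} of a vertex are the full subtrees rooted at its children, taken in order.

\begin{definition}[Schedule]
A \textbf{schedule} for a linear sequent $\Gamma\ergo\Delta$ consists of an assignment of types to the nodes not of the form $\close(u)$, and a tree $T$ whose vertices are all the nodes. They must satisfy two conditions.
\begin{itemize}
\item[(T)] The types agree with $\Gamma$, with $\Delta$ and with Table~\ref{tab:schedule}.
\item[(B)] Each node has one branch for each set in its row of Table~\ref{tab:schedule}, and its $j$-th branch contains the $j$-th set.
\end{itemize}
\end{definition}

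\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Node & Its type & Types of the nodes it uses & Sets\\
\midrule
$x$ & any & & none (a leaf)\\
$\circ$ & $\bot$ & & $\emptyset$ (one branch)\\
$\close(u)$ & none & $u:\bot$ & $\{u\}$\\
$\send{x}u$ & $A\lo B$ & $x:A,\ u:B$ & $\{x,u\}$\\
$u\p v$ & $A\pa B$ & $u:A,\ v:B$ & $\{u,v\}$\\
$u\,v$ & $B$ & $u:A\lo B,\ v:A$ & $\{u\},\ \{v\}$\\
$\distp{x}{y}u$ & $\bot$ & $u:A\pa B,\ x:A,\ y:B$ & $\{u\},\ \{x\},\ \{y\}$\\
\bottomrule
\end{tabular}
\caption{The typing rules without their contexts. Each set lists what the rule takes from one premise.}
\label{tab:schedule}
\end{table}

A schedule is just a derivation with the sequents erased, and the next lemma says that they can be restored.

\begin{lemma}[Schedules]\label{lem:schedule}
A sequent is derivable if and only if it is linear and has a schedule. Moreover, each derivation yields a schedule in which exactly the same types occur.
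\end{lemma}

\begin{proof}
Take a derivation. Each inference, axioms included, builds one node, and no inference copies or discards a node. Label each inference with its node, and give the node the type with which it is built. Then (T) holds. Whatever an inference takes from a premise was built in the derivation of that premise, so (B) holds. Distinct axioms have distinct variables, since premises share none. The declaration made by an axiom either reaches $\Gamma$ or is exchanged for one overlined occurrence. So the sequent is linear.

Conversely, take a schedule with tree $T$. For each full subtree $U$ of $T$, define a sequent $S_U$, with the types given by the schedule:
\begin{itemize}
\item on the left are the variables in $U$ that are not bound by a node in $U$;
\item on the right are the nodes in $U$ that are not arguments of a node in $U$, read as terms.
\end{itemize}
By linearity and (T), $S_T$ is the given sequent. We derive $S_U$ by induction on $U$. If $U$ is a leaf, $S_U$ is an axiom.

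Otherwise, let $n$ be the root of $U$ and $U_1,\dots,U_k$ its branches. By (B), a node uses only nodes strictly above it. So no node in $U$ uses $n$, and within $U$ a node of $U_j$ can be used only by $n$ or by a node of $U_j$. A node is an argument at most once and is bound at most once. Hence each argument of $n$ is on the right, and each variable bound by $n$ is on the left, of the sequent $S_{U_j}$ prescribed by (B). Moreover, $S_U$ is obtained by merging $S_{U_1},\dots,S_{U_k}$, deleting these items and adding $n$ on the right.

By (T), this is an instance of the rule for $n$. Its premises share no variable, because every variable appearing in $S_{U_j}$, plain or overlined, is a node of $U_j$.
\end{proof}

We shall also need one direct consequence of the side condition on premises.

\begin{lemma}[Separation]\label{lem:sep}
In a derivable sequent, the two arguments of an application share no variable, plain or overlined. In a node $\distp{x}{y}u$, neither $x$ nor $y$ occurs in $u$.
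\end{lemma}

\begin{proof}
They come from different premises of the inference that builds the node.
\end{proof}

\subsection{Reduction as Redirection}

Let $e$ be an activator in a derivable sequent, and let $i$ be its first argument, which is a value. We associate with $e$ three \textbf{removed} nodes and two \textbf{links}:
\begin{center}
\begin{tabular}{lllll}
\toprule
 & $e$ & $i$ & Removed nodes & Links\\
\midrule
unary & $(\send{x}u)\,v$ & $\send{x}u$ & $e,\ i,\ x$ & $e\link u,\quad x\link v$\\
binary & $\distp{x}{y}(u\p v)$ & $u\p v$ & $i,\ x,\ y$ & $x\link u,\quad y\link v$\\
\bottomrule
\end{tabular}
\end{center}
All other nodes \textbf{survive}. One link leaves each removed node other than $i$. By Lemma~\ref{lem:sep}, each link ends in a survivor, except when $u=x$ in the unary case, where we have $e\link x\link v$. So from any node $a\neq i$ the links lead, in zero or more moves, to a unique survivor. We call it $\theta(a)$.

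\begin{lemma}[Redirection]\label{lem:redirect}
Suppose that $\Gamma\ergo\Delta$ is derivable and that $\Delta\red\Delta'$ fires $e$. Then the nodes of $\Delta'$ are the survivors. They keep their symbols, and each argument or component $a$ is replaced by $\theta(a)$. The one exception is that a binary $e$ becomes $\circ$ and loses its argument.
\end{lemma}

\begin{proof}
Each rule puts $u$ or $\circ$ in the place of $e$, and moves each message to the place of its variable. By linearity there is exactly one such place, and by Lemma~\ref{lem:sep} it is outside the messages. Thus a place that held a removed node $a\neq i$ ends up holding $\theta(a)$. The node $i$ was held only by $e$, and all other places keep their nodes.
\end{proof}

In particular, a step is determined by its activator.

\section{Subject Reduction}

To type the result of a step, it is enough to find a schedule for it. We write $n(U_1,\dots,U_k)$ for the tree with root $n$ and branches $U_1,\dots,U_k$, and $U[V/x]$ for the result of replacing the leaf $x$ of $U$ by the tree $V$.

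\begin{theorem}[Subject Reduction]\label{thm:sr}
If $\Gamma\ergo\Delta$ is derivable and $\Delta\red\Delta'$, then $\Gamma\ergo\Delta'$ is derivable.
\end{theorem}

\begin{proof}
Take a schedule for $\Gamma\ergo\Delta$ with tree $T$, and let the step fire $e$. The step deletes the node and the binder of $x$ (and of $y$), and of no other variable. So $\Gamma\ergo\Delta'$ is linear.

Let every survivor keep its type. The two ends of a link have the same type, as one sees by comparing the rows of $e$ and $i$ in Table~\ref{tab:schedule}. So $\theta$ preserves types. A binary $e$ has type $\bot$, as $\circ$ must. By Lemma~\ref{lem:redirect}, condition (T) holds.

It remains to give the tree. By (B), the first branch $L$ of $e$ contains $i$. Let $L^-$ be $L$ with $i$ deleted and the single branch of $i$ attached in its place. Obtain $T'$ from $T$ by replacing the subtree rooted at $e$ as follows:
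\begin{align*}
\text{unary:}&& e(L,R)\quad&\text{becomes}\quad L^-[R/x],\\
\text{binary:}&& e(L,P,Q)\quad&\text{becomes}\quad e\big(\,Q[\,P[L^-/x]\,/\,y\,]\,\big).
\end{align*}
These grafts are defined, by (B). In the unary case $x\in L^-$ and $v\in R$. In the binary case $u,v\in L^-$, $x\in P$ and $y\in Q$. Note that in both cases the tree grafted onto a variable contains the image of that variable under $\theta$.

The vertices of $T'$ are the survivors. A binary $e$ now has one branch, as $\circ$ requires. Every other survivor keeps its number of branches. Let $U$ be one of these branches in $T$, and $U'$ the corresponding branch in $T'$. We claim that
\[
a\in U \text{ and } a\neq i\quad\Longrightarrow\quad \theta(a)\in U'.
\]
If $e\in U$, then $U$ contains both ends of each link and $U'$ consists of the survivors in $U$, so the claim holds. If $e\notin U$, then $U$ is disjoint from the subtree rooted at $e$, or lies within one branch of $e$. Either way, $U'$ contains all survivors in $U$. A removed node $a\neq i$ in $U$ is then the leaf $x$ or $y$, and $U'$ contains the tree grafted there, which contains $\theta(a)$. This proves the claim.

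By Lemma~\ref{lem:redirect}, the sets required of a survivor other than $e$ are the images under $\theta$ of its old sets. So $T'$ satisfies (B), and Lemma~\ref{lem:schedule} gives a derivation.
\end{proof}

\begin{example}
The sequent $a:A\ergo(\send{x}\circ)\,a:\bot,\ x:A$ has a schedule with tree $e(i(\circ(x)),a)$. The graft gives the tree $\circ(a)$, which schedules the reduct $a:A\ergo\circ:\bot,\ a:A$.
\end{example}

\section{Progress}

Linearity gives every sender a receiver. We only have to check that the two are placed as the reduction rules demand.

\begin{theorem}[Progress]\label{thm:progress}
Let $\Gamma\ergo\Delta$ be derivable. Then every activator in $\Delta$ can be fired. Moreover, every node $\distp{x}{y}u$ is in parallel with both $x$ and $y$, whatever the form of $u$.
\end{theorem}

\begin{proof}
Let $e$ be a node $(\send{x}u)\,v$ or $\distp{x}{y}u$, and let $z$ be one of the displayed overlined variables. By linearity, $z$ occurs exactly once as a node. If this node is inside $e$, then by Lemma~\ref{lem:sep} $e$ is $(\send{x}u)\,v$ and $x$ occurs in $u$, so $(\beta)$ applies.

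Otherwise, the smallest subterm of $t_1\p\dots\p t_m$ containing $e$ and $z$ has them in different arguments. It is not an application, since one argument would contain $\overline{z}$ and the other $z$, contrary to Lemma~\ref{lem:sep}. So it is a parallel composition. This is the condition required by (com) and (par).
\end{proof}

\section{The Subformula Property}

By progress, a normal typed term contains no activator. We find one by looking at a largest type that violates the subformula property.

\begin{theorem}[Subformula Property]\label{thm:sub}
If $\Delta$ is normal, then every type in a derivation of $\Gamma\ergo\Delta$ is $\bot$ or a subformula of a type in $\Gamma\ergo\Delta$.
\end{theorem}

\begin{proof}
Suppose not. In the schedule of the derivation, choose a node $a$ whose type $F$ is a counterexample of maximal size. Then $F$ is not $\bot$, is not a type in $\Gamma\ergo\Delta$, and is not a proper subformula of the type of any node. We now read Table~\ref{tab:schedule} twice.

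First, $a$ is a value. It cannot be a variable declared in $\Gamma$, nor $\circ$ or $\distp{x}{y}u$, which have type $\bot$. It cannot be a bound variable or an application, since their types are proper subformulas of types of nodes.

Second, $a$ is not a component, so it is an argument of some node $e$. This $e$ is not $\close(a)$, since $F\neq\bot$. It is not a value or an application $w\,a$, since $F$ would be a proper subformula of the type of $e$ or of $w$.

So either $e=a\,w$ and $F$ is an implication, or $e=\distp{x}{y}a$ and $F$ is a $\pa$-formula. The value $a$ has the form $\send{x}u$ in the first case and $u\p v$ in the second. Thus $e$ is an activator, and $\Delta$ is not normal by Theorem~\ref{thm:progress}.
\end{proof}

\section{Strong Normalization}

Termination follows by counting, as in~\cite{AG}.

\begin{theorem}[Strong Normalization]\label{thm:sn}
If $\Gamma\ergo\Delta$ is derivable, then a reduction from $\Delta$ to $\Delta'$ has exactly $\cs(\Delta)-\cs(\Delta')$ steps. In particular, no reduction of $\Delta$ has more than $\cs(\Delta)$ steps.
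\end{theorem}

\begin{proof}
All sequents along the reduction are derivable, by Theorem~\ref{thm:sr}. By Lemma~\ref{lem:redirect}, each step deletes exactly one output operator and creates none.
\end{proof}

\section{Confluence}

Firing two activators amounts to following their four links to the end, and the result does not depend on which activator comes first. The argument is the same for unary and binary activators, in any relative position.

\begin{theorem}[Confluence]\label{thm:conf}
Let $\Gamma\ergo\Delta$ be derivable. If $\Delta\red\Delta_1$ and $\Delta\red\Delta_2$ with $\Delta_1\neq\Delta_2$, then there is $\Delta^\star$ with $\Delta_1\red\Delta^\star$ and $\Delta_2\red\Delta^\star$. Consequently, reduction is confluent on derivable sequents, $\Delta$ has exactly one normal form, and all maximal reductions of $\Delta$ have the same length.
\end{theorem}

\begin{proof}
The two steps fire distinct activators $e_1,e_2$, with values $i_1,i_2$ and maps $\theta_1,\theta_2$. Call their four links in $\Delta$ the \emph{old links}. No old link ends in $i_1$ or $i_2$, because a link ends in an argument of a value or in the second argument of an application.

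An activator, its value and its one or two variables form a set of nodes. The sets for $e_1$ and $e_2$ are disjoint, because a value is an argument of at most one node and a variable has at most one binder. By Lemma~\ref{lem:redirect}, $e_2$ is therefore still an activator in $\Delta_1$, with the same removed nodes, and each of its old links $a\link b$ has become $a\link\theta_1(b)$. By Theorems~\ref{thm:sr} and~\ref{thm:progress} it can be fired there; let $\theta_2'$ be the map of that step. Symmetrically, $e_1$ can be fired in $\Delta_2$, with a map $\theta_1'$.

The two results have the same set $N$ of nodes, with the same symbols. Their arguments and components are obtained from those of $\Delta$ by the maps
\[
h=\theta_2'\theta_1\qquad\text{and}\qquad k=\theta_1'\theta_2,
\]
which are defined on all nodes other than $i_1,i_2$. It suffices to show $h=k$. We use three facts.
\begin{enumerate}
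\item $h$ fixes $N$ pointwise, since both of its factors do.
\item $h(a)=h(b)$ for every old link $a\link b$. For a link of $e_1$, already $\theta_1(a)=\theta_1(b)$. For a link of $e_2$, we have $\theta_1(a)=a$ and $\theta_2'(a)=\theta_2'(\theta_1(b))$.
\item $k(a)$ lies in $N$ and is reached from $a$ along old links, since each link of $e_1$ in $\Delta_2$ is a path of old links.
\end{enumerate}
Facts 2 and 3 give $h(a)=h(k(a))$, and facts 1 and 3 give $h(k(a))=k(a)$. So the two results coincide.

Any two reductions of $\Delta$ can now be joined by tiling with these one-step diamonds, all sequents involved being derivable by Theorem~\ref{thm:sr}. Hence the normal form provided by Theorem~\ref{thm:sn} is unique. If it is $\Delta^{\mathrm{nf}}$, every maximal reduction has $\cs(\Delta)-\cs(\Delta^{\mathrm{nf}})$ steps.
\end{proof}

\section{Related Work and Conclusions}

The proof adapts several familiar ideas, which we take in turn.

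\subsection*{Schedules and the Original Proof}

The calculus, its five properties, the notion of activator and the measure $\cs$ are due to Aschieri and Genco~\cite{AG}. We know of no earlier proof for $\lamp$ other than theirs. Our termination argument is theirs, and our progress argument is a shortened form of theirs. What is different is the use of schedules and links, which replace the substitution lemma, the permutation of inferences and the case analysis for confluence. The argument for Theorem~\ref{thm:sub} is the usual search for a maximal formula, in the tradition of Prawitz~\cite{Pra65}. The equivalence of $\NLL$ with the sequent calculus, also proved in~\cite{AG}, is a separate rule-by-rule translation that we neither use nor repeat.

\subsection*{Schedules and Proof-Nets}

It is well known that a sequential proof can be seen as a proof-net~\cite{Gir87} together with a tree order on its links. Di Giamberardino and Faggian~\cite{DF08} base a proof of sequentialization on this view, and it is pursued further in~\cite{APS23}. Lemma~\ref{lem:schedule} is an instance of the same idea.

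One could try to obtain the results above by translating $\lamp$ into proof-nets. That route needs a correctness criterion that handles $\bot$, a sequentialization theorem, and a read-back from nets to terms. We avoid all three by keeping the tree and updating it at each step. Eliminating a cut without first permuting it is also the principle behind the rules at a distance in Accattoli's calculus for intuitionistic linear logic~\cite{Acc23}.

\subsection*{Links and Interaction Nets}

The reason for the one-step diamond is the one found by Lafont for interaction nets~\cite{Laf90}: distinct redexes consume disjoint sets of nodes. De Falco~\cite{dF10} gives an explicit account of that result using partial permutations and Girard's execution formula. Our maps $\theta$ are an elementary form of such path-following, applied directly to terms.

\subsection*{Other Calculi and Exponentials}

Barenbaum, Bonelli and Lerena~\cite{BBL26} prove subject reduction, confluence and strong normalization for a different, single-conclusion calculus for classical linear logic, which includes exponentials. Our argument relies throughout on the fact that no node is copied or discarded by a typing rule, and that no message is copied by a step. An extension of $\lamp$ with exponentials would therefore need further ideas.

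\end{document}
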